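# Josephson plasma oscillations as exact solutions of the Gross-Pitaevskii equation: beyond the Bogoliubov approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bogoliubov plasma mode of a condensate in a double well continues into exact, undamped, time-periodic solutions of the nonlinear Gross-Pitaevskii (GP) equation. The potential is a harmonic trap split by a Gaussian barrier, in one dimension or, for commensurate trap frequencies, in any dimension. Neither weak interactions nor weak tunneling is required: only countably many values of the parameters are excluded. The solutions exist for all small amplitudes outside a set of gaps whose measure can be made smaller than any given power of the amplitude. Their frequency is the Bogoliubov frequency plus an explicit quadratic shift. The full two-mode model always overestimates the plasma frequency, but a description in terms of imbalance and relative phase survives on a curved surface of wave functions.

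## I. INTRODUCTION

A Bose-Einstein condensate in a double well realizes a Josephson junction [1,2]. Its basic excitation, the plasma oscillation of the population between the wells, has been observed for weak and for strong interactions [3,4].

These oscillations are commonly described by projecting the GP equation onto two fixed modes [2,5], possibly with a renormalized on-site interaction [6]. Their relation to Bogoliubov quasiparticles was pointed out in Ref. [7]. Burchianti, Fort, and Modugno [8] showed numerically, in one dimension, that the lowest Bogoliubov frequency reproduces the small GP oscillations over a wide range of interactions, whereas the two-mode model does not. They expected the same in any dimension and left the nonlinear regime open. Later simulations [9] found that at finite amplitude the modes mix, and that the imbalance still looks periodic, with a shifted frequency. Formal expansions for such shifts are known for other collective modes [10].

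None of this establishes that an undamped plasma oscillation of finite amplitude exists. The nonlinearity generates all harmonics of the plasma frequency. These can come arbitrarily close to the frequencies of higher modes, which might slowly drain the oscillation. The rigorous results known to us do not settle the question. Those for double wells concern weak nonlinearity, or small oscillations near a symmetry-breaking bifurcation, and hold for long but finite times [11,12]. Those for harmonic traps give quasiperiodic solutions near the linear equation [13], rather than near a strongly interacting condensate.

In the present paper we construct exact plasma oscillations around the interacting ground state. We use a small-divisor iteration in the tradition of Craig, Wayne, and Bourgain [14], with measure estimates based on the variation of eigenvalues, as in Ref. [15]. We also use the weak coupling of highly excited oscillator states to localized potentials [13,16], and a decay estimate of Combes-Thomas type [17]. The main new step shows that the nonlinear frequency shift alone detunes the resonances, so that no external parameter has to be adjusted along the family.

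Section II introduces the model and the linear theory. The results are stated in Sec. III and proved in Sec. IV. Section V returns to the two-mode picture, and Sec. VI contains the conclusions.

## II. MODEL

In oscillator units, the GP equation in $d\ge1$ dimensions is

$$
i\partial_t\psi=\left[H_0+u_0|\psi|^2\right]\psi,\qquad \int|\psi|^2=1, \tag{1}
$$

with $u_0>0$, $H_0=H_{ho}+V_0W$, and

$$
H_{ho}=\frac12\sum_{j=1}^d\left(-\partial_j^2+\nu_j^2x_j^2\right),\qquad W=e^{-2\sum_jx_j^2/w_j^2}.
$$

We take $\nu_1=1$ and the other $\nu_j>0$ rational, with common denominator $q$. The spectrum of $H_{ho}$ then lies in the lattice $\mathcal S=\frac12\sum_j\nu_j+q^{-1}\mathbb Z$. The widths $w_j$ are finite. For $d=1$ this is exactly the model of Ref. [8].

Parity always refers to $x_1\to-x_1$, and the left well is $x_1<0$. The imbalance is $z=-\int\mathrm{sgn}(x_1)|\psi|^2$.

The normalized minimizer $\psi_0>0$ of the GP energy is unique, even, smooth, and rapidly decaying (see, e.g., Ref. [18]). Let $\mu_0$ be its chemical potential, and define

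$$
L_-=H_0+u_0\psi_0^2-\mu_0,\qquad \mathcal L=L_-+u_0\psi_0^2,\qquad L_+=L_-+2u_0\psi_0^2 .
$$

These operators are nonnegative with compact resolvent, and $\psi_0$ spans the kernel of $L_-$.

We write $\|\cdot\|$ for the $L^2$ norm and $\|f\|_r=\|H_{ho}^{r/2}f\|$ for the norm of the Sobolev space $\mathcal H^r$. Fix an even integer $s>d/2+1$ and set $\chi=(1+|x|^2)^{-1/2}$. We use the standard facts that multiplication by $f\in\mathcal H^s$ is bounded on $\mathcal H^r$ for $0\le r\le s$, with norm at most $C\|f\|_s$, and that $\|f/\chi\|_\infty\le C\|f\|_s$.

### A. Two-mode model

Take $\psi_{L,R}=(\psi_0\pm\psi_1)/\sqrt2$, with $\psi_1$ any real, odd, normalized function. Let $\mathcal K=-\langle\psi_L,H_0\psi_R\rangle$ and $U_j=u_0\int\psi_L^{4-j}\psi_R^j$. The full two-mode (fTM) frequency [5,8] is

$$
\omega_{fTM}^2=2(\mathcal K-U_1-U_2)(U_0+2\mathcal K-2U_1-3U_2).
$$

Expanding the integrals gives $2(\mathcal K-U_1-U_2)=\langle\psi_1,L_-\psi_1\rangle$ and $U_0-U_2=2u_0\int\psi_0^2\psi_1^2$. Therefore

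$$
\omega_{fTM}^2=\langle\psi_1,L_-\psi_1\rangle\langle\psi_1,L_+\psi_1\rangle. \tag{2}
$$

### B. Bogoliubov approach

With $f=u+v$ and $g=u-v$, the Bogoliubov equations read $L_+f=\omega g$ and $L_-g=\omega f$. We normalize $\int(u^2-v^2)=1$ and call $\omega_B$ the lowest frequency of an odd mode.

**Lemma 1.** *For $u_0\ge0$, the frequency $\omega_B$ is positive and simple among odd modes, and $f,g$ can be chosen positive in the left well. For $u_0>0$, $f$ and $g$ are linearly independent, and $\omega_B<\omega_{fTM}$ for every choice of $\psi_1$.*

*Proof.* We use the variational principle, a form of that of Thouless [19],

$$
\omega_B^{-2}=\max_{g\ \mathrm{odd}}\frac{\langle g,L_+^{-1}g\rangle}{\langle g,L_-g\rangle}.
$$

On odd functions, $L_\pm$ are positive definite Dirichlet operators on a half-space, so their inverses have positive kernels there. Replacing $g$ by $|g|$ on the half-space preserves the denominator, and strictly increases the numerator if $g$ changes sign. Every maximizer thus has one sign, which makes the maximizer unique up to a factor. Positivity follows from $f=\omega_BL_+^{-1}g$ and $g=\omega_BL_-^{-1}f$.

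If $f\propto g$, then $(L_+-L_-)g=2u_0\psi_0^2g\propto g$, which is impossible for $u_0>0$. Finally, the trial function $\psi_1$ and the inequality $\langle\psi_1,L_+^{-1}\psi_1\rangle\langle\psi_1,L_+\psi_1\rangle\ge1$ give $\omega_B\le\omega_{fTM}$ by Eq. (2). Equality would require $\psi_1\propto g$ to be an eigenfunction of $L_+$, and hence $f\propto g$. ∎

For $k\ge1$, we define on pairs of functions of parity $(-1)^k$

$$
D_k(\omega)=\begin{pmatrix}\mathcal L-k\omega&u_0\psi_0^2\\u_0\psi_0^2&\mathcal L+k\omega\end{pmatrix},\qquad D_k=D_k(\omega_B).
$$

The kernel of $D_1$ is spanned by $\mathbf e=(u,v)$. With $\bar{\mathbf e}=(u,-v)$, we also need

$$
\mathcal D_0=\begin{pmatrix}L_+&-\psi_0\\-\langle\psi_0,\cdot\rangle&0\end{pmatrix},\qquad
\mathcal D_1=\begin{pmatrix}D_1&-\bar{\mathbf e}\\-\langle\bar{\mathbf e},\cdot\rangle&0\end{pmatrix}.
$$

Both are invertible for all $u_0\ge0$. Indeed, they are self-adjoint with compact resolvent. Their kernels are trivial because $L_+>0$ on $\psi_0^\perp$ and $\langle\mathbf e,\bar{\mathbf e}\rangle=1$.

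## III. ANALYTICAL RESULTS

Let $(\xi,\mu_1)$ be the static response to the plasma mode, with $\xi$ even:

$$
L_+\xi-\mu_1\psi_0=-2u_0\psi_0(u^2+uv+v^2),\qquad 2\langle\psi_0,\xi\rangle=-\int(u^2+v^2). \tag{3}
$$

Let $(u_2,v_2)$ be its second harmonic:

$$
D_2\binom{u_2}{v_2}=-\binom{S_+}{S_-},\qquad \binom{S_+}{S_-}=u_0\psi_0\binom{u^2+2uv}{v^2+2uv}. \tag{4}
$$

The coefficient of the frequency shift is

$$
\begin{aligned}
\kappa={}&u_0\int\left[u^4+4u^2v^2+v^4+4\psi_0\xi(u^2+uv+v^2)\right]\\
&-\mu_1\int(u^2+v^2)+2\int(u_2S_++v_2S_-).
\end{aligned}\tag{5}
$$

We consider three conditions:

- **(C1)** $D_k$ is invertible for every $k\ge2$. That is, $k\omega_B$ is not the frequency of a mode of parity $(-1)^k$.
- **(C2)** $\omega_B\notin q^{-1}\mathbb Z$.
- **(C3)** $\kappa\ne0$.

**Theorem.** *(a) Assume (C1)–(C3). For every integer $P\ge4$ there is a set $\mathcal A$ of amplitudes, with*

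$$
\mathrm{meas}\big((0,\varepsilon_0)\setminus\mathcal A\big)=O(\varepsilon_0^P)\qquad(\varepsilon_0\to0),
$$

*such that for each $\varepsilon\in\mathcal A$, Eq. (1) has a solution for which $e^{i\mu t}\psi$ is exactly periodic, with minimal period $2\pi/\omega$. In $\mathcal H^s$, and uniformly for $t\in\mathbb R$,*

$$
\begin{aligned}
e^{i\mu t}\psi={}&\psi_0+\varepsilon\left(ue^{-i\omega t}+ve^{i\omega t}\right)\\
&+\varepsilon^2\left(\xi+u_2e^{-2i\omega t}+v_2e^{2i\omega t}\right)+O(\varepsilon^3),
\end{aligned}\tag{6}
$$

*where $\mu=\mu_0+\mu_1\varepsilon^2+O(\varepsilon^4)$ and $\omega=\omega_B+\kappa\varepsilon^2+O(\varepsilon^4)$. With $z_1=2\int\psi_0|u+v|>0$,*

$$
z(t)=z_1\varepsilon\cos\omega t+O(\varepsilon^3),\qquad
\omega=\omega_B+\frac{\kappa}{z_1^2}\,z(0)^2+O\big(z(0)^4\big). \tag{7}
$$

*(b) Fix the $\nu_j$ and the transverse widths. Let $w_1\le\sqrt2$, or let $w_1$ lie outside a countable set. Then, for all but countably many $V_0>0$, conditions (C1)–(C3) hold for all but countably many $u_0>0$.*

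Part (b) includes the width $w_1=0.3$ of Ref. [8], and it puts no upper bound on $u_0$ or on $\mu_0/V_0$.

Some nonresonance condition is necessary. If $D_2$ has a null vector not orthogonal to $(S_+,S_-)$, then Eq. (4) has no solution, and no family of the form (6) exists.

## IV. CONSTRUCTION OF THE SOLUTIONS

We look for $\psi=e^{-i\mu t}\sum_k\Psi_k(x)e^{-ik\omega t}$, with $\Psi_k$ real and of parity $(-1)^k$. The equations are

$$
(H_0-\mu-k\omega)\Psi_k+u_0\sum_{k_1-k_2+k_3=k}\Psi_{k_1}\Psi_{k_2}\Psi_{k_3}=0, \tag{8}
$$

$$
\sum_k\|\Psi_k\|^2=1,\qquad\sum_kk\|\Psi_k\|^2=\varepsilon^2. \tag{9}
$$

The last relation defines the amplitude. Since the norm of $\psi$ is conserved, the first is equivalent to its normalization.

### A. A finite number of harmonics

Keep only $|k|\le\bar K$, with $\bar K\ge2$ fixed. Set $\Psi_k=\varepsilon^{|k|}\Phi_k$, divide Eq. (8) by $\varepsilon^{|k|}$, and divide the second of Eqs. (9) by $\varepsilon^2$. The resulting system is polynomial in $I=\varepsilon^2$, because $|k_1|+|k_2|+|k_3|-|k|$ is even and nonnegative.

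At $I=0$ the system is triangular. It gives $(\Phi_0,\mu)=(\psi_0,\mu_0)$, then $(\Phi_1,\Phi_{-1},\omega)=(u,v,\omega_B)$, and then each higher pair by inversion of $D_k$. The diagonal blocks of its Jacobian are $\mathcal D_0,\mathcal D_1,D_2,\dots,D_{\bar K}$, up to constant factors in the constraint rows. By (C1) and the implicit function theorem, there is a solution analytic in $I$, with $\Phi_k\in\mathcal H^{s+2}$. Its residual in the full Eq. (8) is $O(\varepsilon^{\bar K+1})$.

The $k=\pm2$ equations at $I=0$ are Eq. (4). The $k=0$ equation and the normalization at order $I$ are Eq. (3). The $k=\pm1$ equations at order $I$ are

$$
D_1\mathbf e'-\omega'\bar{\mathbf e}-\mu_1\mathbf e+u_0(n_+,n_-)=0,
$$

where primes denote $I$ derivatives,

$$
n_+=2\psi_0\xi(2u+v)+u^3+2uv^2+2\psi_0\left[u_2(u+v)+v_2v\right],
$$

and $n_-$ follows from $u\leftrightarrow v$, $u_2\leftrightarrow v_2$. Projection onto $\mathbf e$ gives $\omega'=\kappa$, as in Eq. (5).

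### B. The conditions hold generically

We now prove part (b), starting from $u_0=0$. Let $E_0$ and $E_1$ be the lowest even and odd eigenvalues of $H_0$, so that $\omega_B=E_1-E_0$. The spectrum of $H_0$ consists of branches analytic in $V_0\in\mathbb R$ [20]. Condition (C1) fails only if some branch equals $E_0+k(E_1-E_0)$ with $k\ge2$.

At $V_0=0$ every branch has positive slope, because $W>0$. Gaussian integration gives

$$
\frac{d}{dV_0}\left[E_0+k(E_1-E_0)\right]_{V_0=0}=\langle\psi_0,W\psi_0\rangle\left(1-\frac{2k}{w_1^2+2}\right), \tag{10}
$$

which is nonpositive for $w_1\le\sqrt2$. Thus no resonance holds identically in $V_0$.

For larger $w_1$, an identical resonance requires the value (10) to be an eigenvalue of $W$ compressed to the corresponding eigenspace of $H_{ho}$. The determinant expressing this is analytic in $w_1$ and nonzero for $w_1\le\sqrt2$. Only countably many widths are therefore excluded. The same integration shows that $E_1-E_0$ is not constant in $V_0$.

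Suppose that (C1) holds at $u_0=0$. As $u_0\to0$, the functions $v,u_2,v_2$ are $O(u_0)$, while Eq. (3) gives $\xi=-\psi_0/2+O(u_0)$ and $\mu_1=u_0\int(2\psi_0^2u^2-\psi_0^4)+O(u_0^2)$. Hence

$$
\kappa=u_0\int\left(\psi_0^4-4\psi_0^2u^2+u^4\right)\Big|_{u_0=0}+O(u_0^2). \tag{11}
$$

The integral is analytic in $V_0$. At $V_0=0$ it equals $(1-2+\frac34)\int\psi_0^4\ne0$. For all but countably many $V_0$, conditions (C1) and (C2) therefore hold at $u_0=0$, and the integral in Eq. (11) is nonzero.

Fix such a $V_0$. The invertibility of $\mathcal D_0$ and $\mathcal D_1$ makes $\psi_0,\mu_0,u,v,\omega_B$ analytic in $u_0$ on a connected complex neighborhood of $[0,\infty)$. The local branches given by the implicit function theorem remain the ground state and the lowest odd mode, since the corresponding eigenvalues are simple and isolated.

Each $D_k$ is invertible at $u_0=0$, so $D_k^{-1}$ is meromorphic in $u_0$ by the analytic Fredholm theorem [20]. Then $\kappa$ is meromorphic too, and by Eq. (11) it does not vanish identically. Neither does any $\omega_B-j/q$ with $j\in\mathbb Z$. The poles and zeros of these functions form a countable set, which proves (b).

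### C. High-energy states

**Lemma 2.** *For large $R=\mathrm{Re}\,E$ and $E\notin\mathcal S$,*

$$
\left\|\chi(H_{ho}-E)^{-1}\chi\right\|\le CR^{-1/6}\left[\mathrm{dist}(E,\mathcal S)^{-1}+\ln R\right].
$$

*Proof.* The normalized Hermite functions obey $\|\varphi_n\|_\infty\le C(1+n)^{-1/12}$ [21]. Split the product states of a large energy $\lambda$ into $d$ classes, according to an index $j$ that maximizes $\nu_jn_j$.

Within a class, $n_j\ge\lambda/C$, and $n_j$ is determined by the other quantum numbers. Distinct states are therefore orthogonal in the remaining variables. Since $\chi^2\le(1+x_j^2)^{-1}$, any combination $\varphi$ of these states has $\|\chi\varphi\|^2\le C\lambda^{-1/6}\|\varphi\|^2$. Summing over the classes gives the same bound on the whole eigenspace.

The levels with $|\lambda-R|\le R/2$ lie in the lattice $\mathcal S$, and their sum gives the stated bound. The others contribute at most $2/R$. ∎

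### D. Motion of the small eigenvalues

We work on $J_0=(\eta,2\eta)$, with $\eta$ a small negative power of 2. The unknown is $X=(\Psi,\mu,\varpi)$, where $\varpi=\eta\omega$. Besides its $\ell^2(L^2)$ norm $\|X\|$, we use

$$
\|X\|_{\mathcal X}=\sum_k(1+|k|)\|\Psi_k\|_s+|\mu|+|\varpi|.
$$

Let $F(X)$ consist of the left sides of Eq. (8) and of the two scalars $(1-\sum\|\Psi_k\|^2)/2$ and $(\varepsilon^2-\sum k\|\Psi_k\|^2)/(2\eta)$. Its Jacobian $T$ is symmetric:

$$
\begin{aligned}
(Th)_k&=(H_0-\mu-k\omega)h_k+(\mathcal Uh)_k-h_\mu\Psi_k-h_\varpi\,k\Psi_k/\eta,\\
(Th)_\mu&=-\sum_k\langle\Psi_k,h_k\rangle,\qquad (Th)_\varpi=-\sum_kk\langle\Psi_k,h_k\rangle/\eta,\\
(\mathcal Uh)_k&=u_0\sum_{k_1-k_2+k_3=k}\left(2\Psi_{k_1}\Psi_{k_2}h_{k_3}+\Psi_{k_1}h_{k_2}\Psi_{k_3}\right).
\end{aligned}
$$

We call $(h_k,h_{-k})$ block $k$, and we assign $h_\mu$ to block 0 and $h_\varpi$ to block 1. Let $X_0(\varepsilon)$ be the solution of Sec. IV A.

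**Lemma 3.** *Let $X(\varepsilon)$ be real analytic on a subinterval of $J_0$, with*

$$
\|X-X_0\|_{\mathcal X}+\|\partial_\varepsilon(X-X_0)\|_{\mathcal X}\le\eta^4 .
$$

*Restrict $T$ to $|k|\le K'$, where $K'\ge1/\eta$. If $\eta$ is small enough, independently of $X$ and $K'$, every eigenvalue branch of $T$ satisfies $\mathrm{sgn}(\kappa)\,\partial_\varepsilon\lambda\le-\eta$ whenever $|\lambda|\le\eta$.*

*Proof.* Write $T=T_0+T_1+O(\eta^2)$. Here $T_0$ is block diagonal, with blocks $\mathcal D_0$, then $\mathcal D_1$ with its border multiplied by $\varepsilon/\eta$, and then $D_k(\omega)$ for $k\ge2$. The operator $T_1=O(\eta)$ couples only adjacent blocks. A normalized eigenvector $h$ with $|\lambda|\le\eta$ therefore satisfies $\|T_0h\|\le C\eta$.

Choose a large threshold $K_*$. Below, $C$ is independent of $K_*$, while $O_*$ may depend on it.

*Low blocks.* By (C1), the blocks of $T_0$ with $k\le K_*+1$ have inverses of size $O_*(1)$ for small $\eta$. The corresponding components of $h$ are thus $O_*(\eta)$. Inserting this into $Th=\lambda h$, and using the structure of $T_1$, we find that the components in the blocks $k\le K_*$ are $O_*(\eta^2)$.

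*High blocks.* By (C2), of any two consecutive $k$, at least one has $\mathrm{dist}(\mu_0+k\omega,\mathcal S)\ge\frac13\mathrm{dist}(\omega_B,q^{-1}\mathbb Z)$. Call such blocks regular. The difference between $D_k(\omega)$ and $\mathrm{diag}(H_{ho}-\mu_0\mp k\omega)$ has the form $\chi B_0\chi$, with $B_0$ bounded. Lemma 2 and a Neumann series then give $\|D_k(\omega)^{-1}\|\le C$ on the regular blocks with $k\ge K_*$. The part of $h$ in these blocks has norm at most $C\eta$.

Now $\partial_\varepsilon\mathcal U$ is, up to $O(\eta)$, a bounded operator that couples only adjacent blocks. Each adjacent pair contains a low block or a regular one. Hence

$$
|\langle h,\partial_\varepsilon\mathcal U\,h\rangle|\le C\eta+O_*(\eta^2).
$$

*Negative harmonics.* Since $\mathcal L\ge0$, the second row of $D_k(\omega)$ gives $k\omega\|h_{-k}\|\le C\|h_k\|+\|(T_0h)_{-k}\|$ for $k\ge2$. Thus $\sum_{k>0}k^2\|h_{-k}\|^2\le C$. At least half of $\|h\|^2$ must lie in the harmonics $k>K_*$, so that

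$$
\sum_kk\|h_k\|^2\ge K_*/2-C.
$$

Finally, we use $\partial_\varepsilon\lambda=\langle h,\partial_\varepsilon T\,h\rangle$, with $\partial_\varepsilon\omega=2\kappa\varepsilon+O(\eta^3)$ and $\partial_\varepsilon\mu=O(\eta)$. The terms containing $h_\mu$ or $h_\varpi$ are $O_*(\eta^2)$. Indeed, $k\,\partial_\varepsilon\Psi_k/\eta$ is $O(1)$ outside block 1, and within block 1 its size $O(1/\eta)$ multiplies two low components. Altogether,

$$
\mathrm{sgn}(\kappa)\,\partial_\varepsilon\lambda\le-|\kappa|\eta\,(K_*/2-C)+C\eta+O_*(\eta^2).
$$

By (C3), it suffices to take first $K_*$ large and then $\eta$ small. ∎

### E. Iteration

Given $P$, fix

$$
A=12(P+2d+8),\quad\tau=d+3,\quad a=\tau+\tfrac s2+3,\quad M=2a+4,\quad p=AM+1,
$$

and take $\bar K=AM$. Set $K_0=1/\eta$, $K_{n+1}=K_n^A$, and $\rho_n=K_n^{-\tau-2}$. Constants may depend on $P$, but not on $n$ or $\eta$. For complex $\varepsilon$, the inner products in $F$ are extended bilinearly.

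For small $\eta$, we construct nested sets $J_n$ and functions $X_n$ with these properties:

1. $J_n$ is a union of at most $K_n^{2d+4}$ open intervals.
2. $X_n$ contains only harmonics $|k|\le K_n$. It is real on $J_n$ and holomorphic within distance $\rho_n$ of it, and there $\|F(X_n)\|_{\mathcal X}\le K_{n+1}^{-M}$.
3. For $n\ge1$, both $X_n-X_{n-1}$ and its $\varepsilon$ derivative have $\mathcal X$ norm at most $1/K_n$ within distance $\rho_n/2$ of $J_n$.

Section IV A gives the case $n=0$. Assume the properties up to $n$, so that Lemma 3 applies to $X_n$. Write $K=K_n$ and $K'=K_{n+1}$, and let $T$ be the Jacobian at $X_n$, restricted to $|k|\le K'$.

**Removal of resonant amplitudes.** Set $m_i=4^{i-p-1}K'$ for $0\le i\le p$. For $i\ge1$, we call the harmonics $m_i-2K^2<|k|\le m_i$ the $i$th wall. We obtain $J_{n+1}$ by removing from $J_n$ all $\varepsilon$ for which either

- $T$ has an eigenvalue with $|\lambda|\le K'^{-\tau}$, or
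- $\mathrm{dist}(\mu+k\omega,\mathcal S)\le k^{-1/12}$ for some positive $k$ in a wall.

Consider one interval of $J_n$. Since $T\ge H_{ho}-CK'$, with $H_{ho}$ acting as zero on the scalars, only the lowest $CK'^{\,d+1}$ ordered eigenvalues can approach zero. Each is continuous and piecewise analytic. By Lemma 3, each causes the removal of at most one interval, of length at most $2K'^{-\tau}/\eta$.

For $k$ in a wall, $\mu+k\omega$ is monotone, with slope at least $|\kappa|\eta k$ in modulus and range of length $O(k)$. This $k$ removes $O(k)$ intervals, of total length at most $Ck^{-1/12}/\eta$. There are $O(K^2)$ such $k$.

Each interval of $J_n$ therefore splits into at most $K'^{\,d+2}$ pieces, which gives property 1. Using $1/\eta\le K$, we also get

$$
\mathrm{meas}(J_n\setminus J_{n+1})\le CK^{2d+4}\left(K'^{\,d+2-\tau}+K^{3-A/12}\right)\le CK^{-P-1}. \tag{12}
$$

**Bound on the inverse.** Within distance $\rho_{n+1}$ of $J_{n+1}$, both $T$ and $\mu+k\omega$ change by at most $CK'\rho_{n+1}$. Hence $G=T^{-1}$ obeys $\|G\|\le2K'^{\tau}$ there, and the distances from $\mathcal S$ on the walls remain at least $k^{-1/12}/2$. All the estimates below hold on this neighborhood.

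The operator $T-H_{ho}$ has norm at most $CK'$ on $\ell^2(\mathcal H^r)$ for $0\le r\le s$. Using the equation $Th=y$ repeatedly to gain two derivatives, we find

$$
\|Gy\|_{\ell^2(\mathcal H^{s+2})}\le CK'^{\,\tau+s/2+1}\|y\|_{\mathcal X},\qquad\|Gy\|_{\mathcal X}\le K'^{\,a}\|y\|_{\mathcal X}. \tag{13}
$$

**Decay across a wall.** Let $\Pi_{>m}$ project onto the harmonics $|k|>m$. We claim that

$$
\|\Pi_{>m_i}Gy\|_{\mathcal X}\le K'^{-p}\|y\|_{\mathcal X}\qquad\text{if }\ \Pi_{>m_i-2K^2}\,y=0. \tag{14}
$$

Write $V_0W+\mathcal U=\chi B\chi$. Then $\|B\|\le C$, and $B$ couples only blocks at distance at most $2K$. On the $i$th wall, $h=Gy$ satisfies

$$
\chi h_k=-\chi(H_{ho}-\mu-k\omega)^{-1}\chi\,(B\chi h)_k .
$$

The operator in front of $(B\chi h)_k$ has norm $O(|k|^{-1/12})$. This follows from Lemma 2 for $k>0$, and from the positivity of $H_{ho}$ for $k<0$.

Let $m=m_i-K^2$, and let $\beta(r)$ be the norm of $\chi h$ on the blocks within distance $r$ of $m$. We obtain $\beta(r)\le\frac12\beta(r+2K)$ for $r<K^2$, and hence $\beta(2K)\le2^{-K/3}\|h\|$.

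Moreover, $T\,\Pi_{>m}h=[\chi B\chi,\Pi_{>m}]h$, and the right side has norm at most $C\beta(2K)$. Therefore

$$
\|\Pi_{>m}h\|\le CK'^{\,2\tau}2^{-K/3}\|y\|.
$$

Interpolation with the first bound in Eq. (13) proves Eq. (14), because $K'$ is a fixed power of $K$.

**The nonlinear step.** Expand $F(X_n+h)=F(X_n)+F'(X_n)h+Q(h)$. For corrections with harmonics $|k|\le K'$ and $\mathcal X$ norm at most one, the product estimate in $\mathcal H^s$ gives

$$
\|Q(h)-Q(\tilde h)\|_{\mathcal X}\le K'^2\left(\|h\|_{\mathcal X}+\|\tilde h\|_{\mathcal X}\right)\|h-\tilde h\|_{\mathcal X},
$$

$$
\|\Pi_{>3m}Q(h)\|_{\mathcal X}\le K'^2\|h\|_{\mathcal X}\|\Pi_{>m}h\|_{\mathcal X}\qquad(m\ge K). \tag{15}
$$

The second bound holds because a harmonic above $3m$ needs a factor with index above $m$, and this factor cannot come from $X_n$.

By Eq. (13) and property 2, the map

$$
h\mapsto-G(1-\Pi_{>K'})\left[F(X_n)+Q(h)\right]
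$$

is a contraction on the ball $\|h\|_{\mathcal X}\le2K'^{-a-4}$. Its fixed point $h$ is holomorphic in $\varepsilon$ and real for real $\varepsilon$. We set $X_{n+1}=X_n+h$. Cauchy's estimate gives property 3.

It remains to bound the new residual. Let $t_i=\|\Pi_{>m_i}h\|_{\mathcal X}$, and split the source in the fixed-point equation at the harmonic $3m_{i-1}\le m_i-2K^2$. The lower part contains all of $F(X_n)$ and is controlled by Eq. (14). The upper part is controlled by Eqs. (13) and (15). Thus

$$
t_i\le K'^{-p}+t_{i-1}/K',
$$

and $t_0\le1$ gives $t_p\le3K'^{-p}$.

The residual $F(X_{n+1})$ consists only of cubic terms with $|k|>K'$. Each has a factor with index above $m_p=K'/4$. Hence

$$
\|F(X_{n+1})\|_{\mathcal X}\le Ct_p\le K'^{-AM}=K_{n+2}^{-M}.
$$

This is property 2, and the induction is complete.

**Passage to the limit.** For $\varepsilon\in\bigcap_nJ_n$, the sequence $X_n$ converges in $\mathcal X$. Since $H_0$ is closed, the limit solves Eqs. (8) and (9). The resulting $\psi$ is $C^1$ in time with values in $\mathcal H^s$, and by the equation it is continuous with values in $\mathcal H^{s+2}$.

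The limit differs from $X_0$ by $O(\eta^A)$, which gives Eq. (6) and the expansions of $\mu$ and $\omega$. The first harmonic is nonzero, so the period is minimal. By parity, only odd harmonics of the density contribute to $z$, which gives Eq. (7).

Finally, Eq. (12) shows that the measure removed from $(\eta,2\eta)$ is $O(\eta^{P+1})$. Summing over dyadic $\eta$ proves part (a). ∎

## V. TWO-MODE MODEL ON A CURVED SURFACE

By Lemma 1, the functions $\psi_0,u,v$ are linearly independent for every $u_0>0$. No pair of fixed modes therefore contains the plasma oscillation, even to first order in the amplitude. This sharpens the observation made in Ref. [8] for large interactions.

Two real variables are nevertheless enough. With the functions of Sec. IV A and a complex coordinate $b$, define

$$
\Psi[b]=\Phi_0(|b|^2)+\sum_{k=1}^{\bar K}\left[b^k\,\Phi_k(|b|^2)+b^{*k}\,\Phi_{-k}(|b|^2)\right].
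$$

This surface is real analytic. Up to their global phase, the exact solutions stay within $O(\varepsilon^P)$ of $\Psi[\varepsilon e^{-i\omega t}]$ for all times.

Let $\phi$ be the difference between the phases of $\int_{x_1<0}\psi_0\Psi$ and $\int_{x_1>0}\psi_0\Psi$. Since $\Psi[b]=\psi_0+f\,\mathrm{Re}\,b+ig\,\mathrm{Im}\,b+O(|b|^2)$, parity gives

$$
z=2\,\mathrm{Re}\,b\int\psi_0|f|+O(|b|^3),\qquad\phi=2\,\mathrm{Im}\,b\int\psi_0|g|+O(|b|^3).
$$

Both integrals are positive, so $(z,\phi)$ are local coordinates on the surface.

The truncated Eq. (8) makes the time-averaged GP energy $\mathcal E$ stationary under the constraints (9), with multipliers $\mu$ and $\omega$. Hence $d\mathcal E/dI=\omega$, and the motion on the surface is

$$
i\dot b=\frac{\partial\mathcal E}{\partial b^*},\qquad\mathcal E=\mathcal E_0+\omega_B|b|^2+\frac\kappa2|b|^4+\dots
$$

This model with one degree of freedom gives the exact frequency up to $O(\varepsilon^P)$, for any prescribed $P$ and without assuming weak interactions.

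## VI. CONCLUSIONS

We have proved that, for generic barriers and interaction strengths, the GP equation has plasma oscillations of finite amplitude that persist forever. Their frequency tends to the Bogoliubov value, with the correction given by Eqs. (5) and (7). This turns the numerical, linear, one-dimensional finding of Ref. [8] into a theorem on the nonlinear equation in any dimension.

The result has definite limits. It concerns small amplitudes, below a threshold that depends on the parameters, so it does not reach self-trapping. The exceptional parameters are countable but are not located, and for specified numerical values (C1)–(C3) must be checked. For $d\ge2$ we have assumed commensurate trap frequencies and finite barrier widths. The stability of the orbits remains open, and it would be needed to control at all times the state produced by a sudden displacement of the trap.
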